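\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\desc}{\mathrm{desc}}

\begin{document}
\title{Asymptotically Optimal Separable Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix $t\geq 3$ and $n\geq 2$, and put $k=\lceil n/(t-1)\rceil$. Blackburn showed that for large $q$ there are $q$-ary $\overline{t}$-separable codes of length $n$ with at least a constant multiple of $q^{n/(t-1)}$ codewords. Such codes are $(t-1)$-frameproof, and the largest $(t-1)$-frameproof codes are known to have $(\gamma+o(1))q^k$ codewords, for a constant $\gamma$ depending on $t$ and $n$.

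This paper determines exactly when separable codes attain the frameproof bound asymptotically. The largest $\overline{t}$-separable code has $(\gamma+o(1))q^k$ codewords unless $n=t$, or $t=3$ and $n$ is odd. In these two exceptional families $\gamma=1$, and there are at most $\frac{t}{t+1}q^k$ codewords when $q$ is large.

The paper also shows that when $t=3$ and $n\geq 7$ is odd, the upper bound is correct to within a polylogarithmic factor: there are $\overline{3}$-separable codes with at least $q^{k}/(\log q)^{C}$ codewords, where $C$ depends only on $n$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Throughout, $F$ is an alphabet of $q$ symbols and $[n]=\{1,2,\ldots,n\}$. Given $X\subseteq F^n$, a \emph{descendant} of $X$ is a word that agrees in each position with some member of $X$. We write $\desc(X)$ for the set of descendants. In multimedia fingerprinting, $X$ is the set of watermarks held by a coalition of users, and $\desc(X)$ is the information that survives when they average their copies. Two classes of codes will concern us.

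\begin{definition}
A code $\cC\subseteq F^n$ is \emph{$t$-frameproof} if no codeword is a descendant of a set of at most $t$ other codewords.
\end{definition}

\begin{definition}
A code $\cC\subseteq F^n$ is \emph{$\overline{t}$-separable} if the map $X\mapsto\desc(X)$ is injective on the subsets of $\cC$ of size at most $t$.
\end{definition}

The second notion is due to Cheng and Miao~\cite{ChengMiao}, who related it to the first.

\begin{theorem}\emph{\cite[Lemmas~4.5 and~4.6]{ChengMiao}}
\label{thm:sandwich}
For $t\geq2$, a $t$-frameproof code is $\overline{t}$-separable, and a $\overline{t}$-separable code is $(t-1)$-frameproof.
\end{theorem}

We fix $t\geq3$ and $n\geq2$, and let $q\to\infty$. Write $M(t,n,q)$ for the largest size of a $q$-ary $\overline{t}$-separable code of length $n$. Define $k$ and $r$ by
\[
n=(t-1)(k-1)+r,\qquad 1\leq r\leq t-1,
\]
so $k=\lceil n/(t-1)\rceil$ and $n\geq rk$. Let $\mu$ be the largest size of a family of $k$-subsets of $[n]$ with no $r$ pairwise disjoint members, and set
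\[
\gamma=\binom{n}{k}\Big/\left(\binom{n}{k}-\mu\right).
\]
The largest $(t-1)$-frameproof code has $(\gamma+o(1))q^k$ codewords. The upper bound is due to Blackburn~\cite{Blackburn03}, and the matching construction to Liu, Ma and Shangguan~\cite{LMS}. For separable codes, Blackburn~\cite{Blackburn15} proved that there is a constant $\kappa>0$ such that
\begin{equation}
\label{eqn:Blackburn}
M(t,n,q)\geq\kappa q^{n/(t-1)}
\end{equation}
for all large $q$. So it is natural to ask when separability comes at no asymptotic cost, in the sense that
\begin{equation}
\label{eqn:main}
M(t,n,q)=(\gamma+o(1))q^{k}.
\end{equation}

The closest earlier work concerns uniform hypergraphs. We identify a word $\bx$ with the set $\{(j,x_j):j\in[n]\}$ of its \emph{entries}. Then $|\bx\cap\by|$ counts the positions where $\bx$ and $\by$ agree, and two sets of words have the same descendants exactly when they have the same union. So a $\overline{t}$-separable code is an $n$-partite \emph{$t$-union-free} $n$-uniform hypergraph. Conversely, a random partition of the vertices turns any $t$-union-free $n$-uniform hypergraph into such a code, at the cost of a constant factor. Liu, Shangguan and Zhang~\cite{LSZ} recently proved the analogue of~\eqref{eqn:main} for these hypergraphs, except in four cases: $t=3$ with $n$ odd, $n=t$, $n=t+1$, and $(t,n)=(4,7)$. Outside these cases their theorem gives the order of magnitude of $M(t,n,q)$, though not the leading constant. When $n=t\geq4$, a construction of F\"uredi and Ruszink\'o~\cite{FR} gives $M(t,n,q)\geq q^{2-o(1)}$.

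We answer the question above for all $t\geq3$ and $n\geq2$.

\begin{definition}
The pair $(t,n)$ is \emph{exceptional} if $n=t$, or if $t=3$ and $n$ is odd. Equivalently, $r=1$ and $(t-3)(k-2)=0$.
\end{definition}

Theorems~\ref{thm:upper}, \ref{thm:exceptional} and~\ref{thm:lower} below show that \emph{\eqref{eqn:main} holds if and only if $(t,n)$ is not exceptional}. In particular, it holds in two of the four cases omitted in~\cite{LSZ}:
\[
M(t,t+1,q)=\left(\tfrac{t+1}{t-1}+o(1)\right)q^2
\quad\text{and}\quad
M(4,7,q)=(1+o(1))q^3.
\]

For exceptional pairs, a random code with about $q^k$ words contains far too many forbidden configurations for expurgation to succeed. When $t=3$ we overcome this by combining random choice with an algebraic argument. Theorem~\ref{thm:odd} below shows that for each $k\geq4$ there is a constant $C$ such that
\[
M(3,2k-1,q)\geq\frac{q^k}{(\log q)^C}
\]
for all large $q$. Here~\eqref{eqn:Blackburn} gives only $\kappa q^{k-1/2}$. The same codes are $3$-union-free $(2k-1)$-uniform hypergraphs on $v$ vertices with $v^k/(\log v)^{O(1)}$ edges, which is within a polylogarithmic factor of optimal for a family of parameters left open in~\cite{LSZ}. The construction uses Behrend's idea~\cite{Behrend} of fixing the value of a positive quadratic form, but it avoids the factor $\exp(c\sqrt{\log q})$ that this idea usually costs.

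We do not determine the exact order of magnitude of $M(t,n,q)$ for exceptional pairs, and we give no new lower bound when $n=t$ or $(t,n)=(3,5)$.

Section~\ref{sec:upper} contains the upper bounds. Section~\ref{sec:lower} proves the lower bound in~\eqref{eqn:main}, and Section~\ref{sec:odd} deals with $\overline{3}$-separable codes of odd length.

\section{Upper bounds}
\label{sec:upper}

The first bound is the frameproof bound of~\cite{Blackburn03}. We give the proof because the second bound builds on it.

\begin{theorem}
\label{thm:upper}
We have $M(t,n,q)\leq\gamma q^k+O(q^{k-1})$.
\end{theorem}
\begin{proof}
Let $\cC$ be $\overline{t}$-separable. Say that $L\subseteq[n]$ \emph{identifies} a codeword $\bc$ if no other codeword agrees with $\bc$ on $L$. A set $L$ identifies at most $q^{|L|}$ codewords. Let $\cC_0$ consist of the codewords that are identified by no set of size $k-1$, so $|\cC\setminus\cC_0|=O(q^{k-1})$.

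Let $\bc\in\cC_0$, and suppose that $r$ pairwise disjoint $k$-sets all fail to identify $\bc$. The remaining positions can be divided into $t-1-r$ sets of size $k-1$, and these also fail to identify $\bc$. So $\bc$ is a descendant of at most $t-1$ other codewords, contrary to Theorem~\ref{thm:sandwich}. Hence every word of $\cC_0$ is identified by at least $\binom nk-\mu$ sets of size $k$. Double counting gives $(\binom nk-\mu)|\cC_0|\leq\binom nkq^k$.
\end{proof}

When $r=1$ we have $\mu=0$ and $\gamma=1$. So the next theorem shows that~\eqref{eqn:main} fails for every exceptional pair.

\begin{theorem}
\label{thm:exceptional}
If $(t,n)$ is exceptional, then $M(t,n,q)\leq\frac{t}{t+1}q^k$ for all sufficiently large $q$.
\end{theorem}
\begin{proof}
Take $\cC$ and $\cC_0$ as above, and write $|\cC_0|=\alpha q^k$. Since $r=1$, every $k$-set identifies every word of $\cC_0$. Let $K=[k-1]$ and $L=[n]\setminus K$. By the Cauchy--Schwarz inequality, there are at least $\alpha^2q^{k+1}-q^k$ ordered pairs $(\ba,\bb)$ of distinct words of $\cC_0$ that agree on $K$. The words in such a pair differ in every position of $L$.

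Choose partitions $A_1,\ldots,A_{t-1}$ and $B_1,\ldots,B_{t-1}$ of $L$ such that, for each $i$, the sets $A_i$ and $B_i$ are disjoint and have sizes $1$ and $k-1$ in some order. When $t=3$, take $A_1=B_2=\{k\}$ and $A_2=B_1=L\setminus\{k\}$. When $k=2$, let the $A_i$ be the singletons of $L$ and let $B_i=A_{i+1}$ cyclically.

Suppose that for each $i$ some $\by_i\in\cC_0$ agrees with $\ba$ on $A_i$ and with $\bb$ on $B_i$. No $\by_i$ equals $\ba$ or $\bb$, and the sets $\{\ba,\by_1,\ldots,\by_{t-1}\}$ and $\{\bb,\by_1,\ldots,\by_{t-1}\}$ have the same descendants. This is impossible. So for some $i$, the string formed by $\ba$ on $A_i$ and $\bb$ on $B_i$ is one of the $(1-\alpha)q^k$ strings on $A_i\cup B_i$ that do not occur in $\cC_0$.

For fixed $i$, each string arises from at most $q$ pairs. Indeed, the string gives $k-1$ symbols of one of the two words. That word is then determined by its first symbol, and the other word is determined by its symbols on $K$ and the remaining symbol of the string. Therefore
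\[
\alpha^2-(t-1)(1-\alpha)\leq 1/q.
\]
The left hand side is increasing for $\alpha\geq0$, and equals $(t+1)^{-2}$ at $\alpha=t/(t+1)$. So for large $q$ we have $\alpha\leq t/(t+1)-\delta$ for a constant $\delta>0$. As $|\cC\setminus\cC_0|=O(q^{k-1})$, the theorem follows.
\end{proof}

\section{A lower bound when $(t,n)$ is not exceptional}
\label{sec:lower}

\begin{theorem}
\label{thm:lower}
If $(t,n)$ is not exceptional, then $M(t,n,q)\geq(\gamma-o(1))q^k$.
\end{theorem}

Here is an outline of the proof. We first show that in a locally sparse code, separability can fail only in one specific way. We then pack copies of a fixed template into $[n]\times F$ while preserving local sparsity. When $r\geq3$ the template is a single word. When $r=2$ this leaves a borderline configuration, and we use a whole code as the template. When $r=1$ a slightly stronger form of sparsity is available, and suffices. The method follows Frankl and F\"uredi~\cite{FF} and Liu, Shangguan and Zhang~\cite{LSZ}. In particular, Lemma~\ref{lem:packing} is a partite version of the main lemma of~\cite{LSZ}, and templates with many edges are also used there.

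The \emph{overlap} of a collection $\cS$ of finite sets is
\[
D(\cS)=\sum_{S\in\cS}|S|-\Big|\bigcup_{S\in\cS}S\Big|.
\]
An element lying in $i\geq1$ of the sets contributes $i-1$, so enlarging the sets cannot decrease the overlap. We call a collection \emph{$d$-sparse} if $D(\cS)\leq d(|\cS|-1)$ for every non-empty subcollection $\cS$ with $|\cS|\leq2t$.

We shall use the following observation twice. Suppose that $X$ and $X'$ are distinct subsets of a $(t-1)$-frameproof code, of size at most $t$ and with the same descendants. Then
\begin{equation}
\label{eqn:full_size}
|X|=|X'|=t.
\end{equation}
For we may assume that $X'\not\subseteq X$, which forces $|X|=t$. Then $X\not\subseteq X'$, which forces $|X'|=t$.

\begin{lemma}
\label{lem:criterion}
Suppose that $k\geq2$ and that $(t,n)$ is not exceptional. Let $\cC\subseteq F^n$ be $k$-sparse, and suppose that
\begin{itemize}
\item[\emph{($*$)}] for $u\leq t-1$, any $u$ codewords together contain at most $u(k-1)+r-1$ entries of any other codeword.
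\end{itemize}
If $\cC$ is not $\overline{t}$-separable, then there is a set $\cS=\{\ba,\bb,\by_1,\ldots,\by_{t-1}\}$ of $t+1$ codewords such that $\ba\mathbin{\triangle}\bb\subseteq\by_1\cup\cdots\cup\by_{t-1}$ and
\begin{equation}
\label{eqn:criterion}
|\ba\cap\bb|\geq 2n-D(\cS)\geq 2n-kt=k+(t-3)(k-2)+2r-4.
\end{equation}
\end{lemma}
\begin{proof}
By ($*$), the code is $(t-1)$-frameproof. So by~\eqref{eqn:full_size} there are distinct $t$-sets $X,X'\subseteq\cC$ with the same union. Put $\cS=X\cup X'$ and $s=|X\setminus X'|$, so $|\cS|=t+s$.

If $s=t$ then $D(\cS)\geq tn$. As $(t,n)$ is not exceptional we have $n\geq2k$, and so $D(\cS)>k(2t-1)$. This contradicts sparsity.

Suppose that $2\leq s\leq t-1$. An entry of a word in $X'\setminus X$ that lies in no word of $X\cap X'$ must lie in a word of $X\setminus X'$. By ($*$), each word in $X'\setminus X$ has at most $s(k-1)+r-1$ such entries. So the union of $\cS$ has at most $(t-s)n+s(s(k-1)+r-1)$ elements, and
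\[
D(\cS)-k(t+s-1)\geq e(s):=s\big((2t-s-3)(k-1)+r\big)-k(t-1).
\]
The function $e$ is concave, and
\begin{align*}
e(2)&=(t-3)(3k-4)+2r-2,\\
e(t-1)&=(t-1)\big((t-3)(k-1)+r-1\big).
\end{align*}
Both values are positive, since $t\geq4$ or $r\geq2$. Again we contradict sparsity.

So $s=1$. Write $X\setminus X'=\{\ba\}$, $X'\setminus X=\{\bb\}$ and $X\cap X'=\{\by_1,\ldots,\by_{t-1}\}$. The words $\by_i$ cover $\ba\mathbin{\triangle}\bb$, so the union of $\cS$ has at most $(t-1)n+|\ba\cap\bb|$ elements. This gives the first inequality in~\eqref{eqn:criterion}, and sparsity gives the second.
\end{proof}

We need two results on hypergraph matchings. The first is a special case of a theorem of Kahn~\cite{Kahn}, which extends work of Pippenger and Spencer~\cite{PS}.

\begin{theorem}\emph{\cite{Kahn}}
\label{thm:Kahn}
Fix $h\geq2$ and $\delta>0$, and let $\Delta$ be sufficiently large. Suppose that an $h$-uniform hypergraph has maximum degree at most $\Delta$, and that any two edges share at most one vertex. Then its edges can be partitioned into at most $(1+\delta)\Delta$ matchings.
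\end{theorem}

The second is the case of a theorem of Glock, Joos, Kim, K\"uhn and Lichev in which there are no conflicts of size $2$; see also Delcourt and Postle~\cite{DP}.

\begin{theorem}\emph{\cite[Theorem~1.3]{GJKKL}}
\label{thm:conflict}
Fix $h,\ell\geq2$. Let $\epsilon>0$ be sufficiently small, and then let $d$ be sufficiently large. Consider an $h$-uniform $d$-regular hypergraph on at most $\exp(d^{\epsilon^3})$ vertices, in which any two vertices lie in at most $d^{1-\epsilon}$ edges. Let certain sets of between $3$ and $\ell$ edges be called conflicts. Suppose that each edge lies in at most $\ell d^{u-1}$ conflicts of size $u$, and that for $2\leq u'<u$ any $u'$ edges lie in at most $d^{u-u'-\epsilon}$ conflicts of size $u$. Then some matching contains no conflict and covers all but a proportion $d^{-\epsilon^3}$ of the vertices.
\end{theorem}

Let $V$ be a disjoint union of non-empty finite sets $V_1,\ldots,V_n$. A subset of $V$ is \emph{transversal} if it meets each $V_j$ at most once. We use the same term for subsets of $[n]\times F$, with the parts $\{j\}\times F$. An \emph{embedding} is an injection $\phi\colon V\to[n]\times F$ for which there is a permutation $\sigma$ of $[n]$ with $\phi(V_j)\subseteq\{\sigma(j)\}\times F$ for all $j$.

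\begin{lemma}
\label{lem:packing}
Let $2\leq k<n$. Fix $V$, a family $\cF$ of at least two transversal $k$-subsets of $V$, and $\epsilon>0$. For all large $q$ there is a set of at least $(1-\epsilon)\binom nkq^k/|\cF|$ embeddings such that
\begin{itemize}
\item[\emph{(a)}] $\phi(T)\not\subseteq\psi(V)$ whenever $T\in\cF$ and $\phi,\psi$ are distinct members of the set;
\item[\emph{(b)}] the images $\phi(V)$ form a $k$-sparse collection.
\end{itemize}
\end{lemma}
\begin{proof}
Fix a small $\delta>0$. Independently colour each transversal $k$-subset of $[n]\times F$ red with probability $\delta$, and blue otherwise. Call an embedding \emph{admissible} if it maps the members of $\cF$ to blue sets and all other transversal $k$-sets to red sets. Select each admissible embedding independently with probability $\theta$.

For a transversal $k$-set $T\subseteq[n]\times F$, let $Z_T$ be the number of selected embeddings $\phi$ with $T\in\phi(\cF)$. By symmetry, the mean of $Z_T$ given that $T$ is blue does not depend on $T$. It has order $\theta q^{|V|-k}$, and we choose $\theta$ to make it equal to $\Delta=\log q$. The expected number of selected embeddings is then $(1-\delta)\binom nkq^k\Delta/|\cF|$.

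Given that $T$ is blue, two embeddings that could contribute to $Z_T$ are selected independently if their images meet only in $T$. There are $O(q^{2(|V|-k)-1})$ other pairs, so the conditional variance of $Z_T$ is at most $\Delta+O(\Delta^2/q)$. For $z>(1+\delta)\Delta$ we have $z\leq(1+\delta)\delta^{-2}(z-\Delta)^2/\Delta$. So the values above $(1+\delta)\Delta$ contribute $O(1)$ to the mean of $Z_T$. We delete every embedding counted by some $Z_T$ that exceeds $(1+\delta)\Delta$, at an expected cost of $O(q^k)$.

For $2\leq u\leq2t$, there are $O(q^{u|V|-k(u-1)-1})$ sets of $u$ embeddings whose images have overlap greater than $k(u-1)$. Each is selected with probability at most $\theta^u$. Deleting one embedding from each selected set has expected cost $O(\Delta^{2t}q^{k-1})$, and ensures~(b).

Fix an outcome in which at least $(1-\delta-o(1))\binom nkq^k\Delta/|\cF|$ embeddings remain. Regard the families $\phi(\cF)$ as the edges of a hypergraph on the blue sets. Its maximum degree is at most $(1+\delta)\Delta$. By~(b), two images share at most $k$ elements, so two edges share at most one vertex. If $\delta$ is small enough, Theorem~\ref{thm:Kahn} provides a matching of the required size.

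The matching satisfies~(a). For if $\phi(T)\subseteq\psi(V)$ with $T\in\cF$, then $\phi(T)$ is a blue transversal subset of $\psi(V)$. So it belongs to both $\phi(\cF)$ and $\psi(\cF)$, and $\phi=\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $k=1$ then $r=n$ and $\gamma=n$. Fix a symbol $0\in F$, and take the $n(q-1)$ words with exactly one non-zero symbol. Each has an entry that lies in no other, so this code is $\overline{t}$-separable. From now on we assume that $k\geq2$, so $n\geq2k$. Fix $\epsilon>0$.

\medskip\noindent\emph{The case $r\geq3$.}
Let $V=[n]$, with singleton parts. Let $\cN$ be a family of $\mu$ subsets of size $k$ with no $r$ pairwise disjoint members, and let $\cF$ consist of the other $k$-subsets. Since $n\geq rk$, there are at least two of these. The images provided by Lemma~\ref{lem:packing} form a $k$-sparse code with at least $(1-\epsilon)\gamma q^k$ words.

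Consider the intersections of a codeword $\phi(V)$ with $u$ other codewords. Each has size at most $k$, and by~(a) those of size $k$ belong to $\phi(\cN)$. Choose a maximal pairwise disjoint collection of those of size $k$; it has at most $r-1$ members. Every other intersection adds at most $k-1$ entries to their union. So ($*$) holds. The right hand side of~\eqref{eqn:criterion} exceeds $k$, and so Lemma~\ref{lem:criterion} shows that the code is $\overline{t}$-separable.

\medskip\noindent\emph{The case $r=2$.}
The Erd\H{o}s--Ko--Rado theorem~\cite{EKR} gives $\mu=\binom{n-1}{k-1}$, so $\gamma=\binom nk/\binom{n-1}k$.

We first build the template. Choose each word of $[Q]^{n-1}$ independently with probability $Q^{k-n}\log Q$. We expect $Q^{k-1}\log Q$ words. For $2\leq u\leq2t$, we expect $O(Q^{k-2}(\log Q)^u)$ sets of $u$ words with overlap greater than $(k-1)(u-1)$. So by expurgation, for a large enough constant $Q$ there is a $(k-1)$-sparse code $\cB\subseteq[Q]^{n-1}$ with
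\[
\tbinom{n-1}{k-1}Q^{k-1}\leq\epsilon\tbinom{n-1}{k}|\cB|.
\]
Let $V_j=\{j\}\times[Q]$ for $j<n$, and let $V_n=\{\infty\}$. Adjoin $\infty$ to every word of $\cB$, and let $\cF$ be the family of all $k$-subsets of these extended words. Counting the sets that contain $\infty$ separately, we find that $|\cF|\leq(1+\epsilon)\binom{n-1}k|\cB|$.

Apply Lemma~\ref{lem:packing}. Each embedding maps the extended words to a set of words in $F^n$, which we call a \emph{block}. Let $\cC$ be the union of the blocks. By~(a), a word in one block shares at most $k-1$ entries with the union of any other block. In particular the blocks are disjoint, and $|\cC|\geq\frac{1-\epsilon}{1+\epsilon}\gamma q^k$. Two words in the same block share the image of $\infty$ and at most $k-1$ further entries. So ($*$) holds.

To check that $\cC$ is $k$-sparse, let a set $\cS$ of at most $2t$ codewords meet the blocks in the non-empty sets $\cS_1,\ldots,\cS_w$. Then $D(\cS)$ is the sum of the overlaps $D(\cS_i)$ and the overlap of the $w$ unions $\bigcup\cS_i$. We have $D(\cS_i)\leq k(|\cS_i|-1)$ because $\cB$ is $(k-1)$-sparse, and the last term is at most $k(w-1)$ by~(b). So $D(\cS)\leq k(|\cS|-1)$.

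Suppose that $\cC$ is not $\overline{t}$-separable, and take $\ba$, $\bb$ and the $\by_i$ from Lemma~\ref{lem:criterion}. By~\eqref{eqn:criterion}, $|\ba\cap\bb|\geq k$. So $\ba$ and $\bb$ lie in the same block, and $|\ba\cap\bb|=k$. Say that $u$ of the words $\by_i$ lie in this block, and that together they contain $z$ entries of $\ba\mathbin{\triangle}\bb$. The corresponding $u+2$ words of $\cB$ have overlap at least $k-1+z$, so $z\leq u(k-1)$. Each remaining word $\by_i$ contains at most $k-1$ entries of $\ba\mathbin{\triangle}\bb$. Hence
\[
2(n-k)=|\ba\mathbin{\triangle}\bb|\leq(t-1)(k-1)=n-2,
\]
which contradicts $n\geq2k$.

\medskip\noindent\emph{The case $r=1$.}
Here $\gamma=1$, $t\geq4$ and $k\geq3$. Form a hypergraph whose vertices are the transversal $k$-subsets of $[n]\times F$, with one edge for each word, consisting of its $k$-subsets. It is regular of degree $d=q^{n-k}$, and two vertices lie in at most $d/q$ edges.

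Call a set $\cS$ of words \emph{dense} if $2\leq|\cS|\leq2t$ and $D(\cS)\geq k(|\cS|-1)$. The conflicts are the minimal dense sets of size at least $3$. If $\cS$ is a conflict of size $u$ and $\cS'\subset\cS$ has size $u'\geq1$, the number of entries in $\bigcup\cS\setminus\bigcup\cS'$ is $(u-u')n-D(\cS)+D(\cS')$. This is at most $(u-u')(n-k)$, and by minimality it is strictly smaller when $2\leq u'<u$. So a word lies in $O(d^{u-1})$ conflicts of size $u$, and $u'\geq2$ words lie in $O(d^{u-u'}/q)$ of them.

Theorem~\ref{thm:conflict}, with $\ell$ a large constant, gives a matching of $(1-o(1))q^k$ words with no conflict. A matching contains no dense pair, so this code contains no dense set at all. It is therefore $k$-sparse. Its words agree pairwise in at most $k-1$ positions, so ($*$) holds. If it were not $\overline{t}$-separable, the set $\cS$ in Lemma~\ref{lem:criterion} would have $D(\cS)\leq kt-1$. Then~\eqref{eqn:criterion} would give $|\ba\cap\bb|\geq k+(t-3)(k-2)-1\geq k$, a contradiction.
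\end{proof}

\section{A lower bound for $\overline{3}$-separable codes of odd length}
\label{sec:odd}

\begin{theorem}
\label{thm:odd}
For each $k\geq4$ there is a constant $C$ such that
\[
M(3,2k-1,q)\geq q^k/(\log q)^C
\]
for all sufficiently large $q$.
\end{theorem}

Put $n=2k-1$. Only one configuration is too common to expurgate. It consists of two words $\ba$ and $\bb$ that agree in $k-1$ positions, together with two words obtained by exchanging $\ba$ and $\bb$ on a subset $A$ of the other $k$ positions.

To exclude it, we take the alphabet to be $\FF_p^m$ with $p$ polylogarithmic in $q$, and use only words whose symbols sum to zero. We colour the words by the values of a bounded number of inner products, and keep one colour class. As in Behrend's argument, positivity shows that if the sums of $\ba$ and $\bb$ over $A$ are close, then they are equal. Pairs with equal sums are rare enough to be removed. To force the sums to be close, we encode their leading digits in further random checks over a much smaller group. These checks include a random skew-symmetric term, which leaves the relevant inner product unchanged but keeps the other configurations rare.

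We begin by classifying the configurations. Let $p$ be an odd prime and let $\cS$ be a set of words. A \emph{dependency} is a function $\xi\colon\cS\to\FF_p$ such that, for every entry, the values of $\xi$ on the words containing that entry sum to zero. Let $\rho(\cS)$ be the dimension of the space of dependencies. The \emph{slack} of $\cS$ is
\[
D(\cS)-\rho(\cS)-k(|\cS|-1).
\]
We call $\cS$ \emph{thin} if no entry lies in three of its words, and no four of its words have overlap $2n$.

\begin{lemma}
\label{lem:patterns}
Let $k\geq4$. Let $X$ and $X'$ be distinct sets of three words with the same union, and suppose that distinct words of $\cS=X\cup X'$ agree in at most $k-1$ positions. Then one of the following holds:
\begin{itemize}
\item[\emph{(a)}] $\cS$ has slack at least $1$;
\item[\emph{(b)}] $\cS$ is thin and has slack $0$;
\item[\emph{(c)}] $X\mathbin{\triangle}X'=\{\ba,\bb\}$, where $|\ba\cap\bb|=k-1$.
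\end{itemize}
\end{lemma}
\begin{proof}
Write $D=D(\cS)$ and $\rho=\rho(\cS)$. Let $\xi$ be a non-zero dependency. Each word in its support is covered by the other words in the support. Two words cover at most $2k-2<n$ entries of a third, so the support has at least four words. Suppose it has exactly four. For any two of them, $\bx$ and $\by$, some entry of $\bx$ lies in neither of the remaining two, and so $\xi(\bx)+\xi(\by)=0$. This cannot hold for all pairs, as $p$ is odd. So every non-zero dependency has support of size at least $5$, and $\rho\leq|\cS|-4$.

\emph{Suppose that $|\cS|=4$}, with $X\mathbin{\triangle}X'=\{\ba,\bb\}$, and that (c) fails. Then $\rho=0$. A position where $\ba$ and $\bb$ differ contributes $2$ to $D$, and any other position contributes at least $1$. So $D\geq2n-|\ba\cap\bb|\geq3k$, and the slack is non-negative. If the slack is $0$, then no entry lies in three words and $D=3k<2n$. So $\cS$ is thin.

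\emph{Suppose that $|\cS|=5$}, with $X=\{\ba,\ba',\by\}$ and $X'=\{\bb,\bb',\by\}$. If $\rho=1$, then every entry that occurs lies in at least two words. So $D\geq3n$, and the slack is at least $2k-4$. Now suppose that $\rho=0$. We have
\[
D=2n+D(X')\geq2n+|\bb\cap\by|+|\bb'\cap\by|,
\]
and neither intersection is empty. Suppose that $\bb$ and $\by$ agree only in position $j$. Then $\ba$ and $\ba'$ must each agree with $\bb$ in $k-1$ other positions, so neither agrees with $\bb$ in position $j$. This forces $a_j=a'_j=b'_j$. So $\ba$ and $\ba'$ cover at most $2k-3$ entries of $\bb'$, and $|\bb'\cap\by|\geq2$. In all cases $D\geq2n+3=4k+1$, and (a) holds.

\emph{Suppose that $|\cS|=6$.} Then $D=3n+D(X')$. If $D(X')\geq2$, the slack is at least $3n-5k=k-3\geq1$. Otherwise, in all positions but at most one, the equal symbols match the three words of $X$ with the three words of $X'$. Each word is matched with at least two others, since $n-1>k-1$. So the union of these matchings is a connected graph, and $\rho\leq1$. The slack is therefore at least $k-4+D(X')$.

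If the slack is $0$, then $D(X')=0$ and every entry that occurs lies in exactly two words. Four words with overlap $2n$ would then share no entry with the other two, which would have to be equal. So $\cS$ is thin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
A \emph{split} is an ordered partition $(K,A,A')$ of $[n]$ with $|K|=k-1$ and $1\leq|A|\leq|A'|$. Note that $|K\cup A'|\geq k+1$. Let $h$ be the number of splits, and set $R=96h$.

Let $B=\lceil\log_2q\rceil$. Choose primes $p$ and $\ell$ with
\[
B^R<p<2B^R,\qquad 8B^7<\ell<16B^7,\qquad\ell\equiv1\bmod4,
\]
and fix $\iota\in\FF_\ell$ with $\iota^2=-1$. Let $m=\lfloor\log q/\log p\rfloor$, so $m\leq B$. Discarding symbols costs only a factor $p^k=(\log q)^{O(1)}$ in the bound. So, keeping these parameters fixed, we may assume that $F=\FF_p^m$ and $q=p^m$. Let $\Gamma=\FF_\ell^m$. Then $|\Gamma|\leq B^{8m}\leq q^{8/R}$, and so
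\begin{equation}
\label{eqn:Gamma}
|\Gamma|^{6h}\leq q^{1/2}.
\end{equation}
Our code will be a subset of $Z=\{\bx\in F^n:\sum_jx_j=0\}$. We write $\langle\cdot,\cdot\rangle$ for the standard bilinear form, and $\bx_A$ for the restriction of $\bx$ to $A$.

\medskip\noindent\emph{The random checks.}
Fix a split $(K,A,A')$. For $z\in F^A$, let $U(z)$ be the sum of the symbols of $z$ in $F$, represented by a vector in $\{0,\ldots,p-1\}^m$. Let $U_i(z)=\lfloor U(z)/B^i\rfloor$, taken coordinatewise. The coordinates of $U_{R-2}(z)$ are less than $2B^2$. For $z\in F^{A'}$, let $U'(z)\in F$ be the sum of the symbols of $z$.

Make the following choices uniformly and independently.
\begin{itemize}
\item For each $z\in F^A$, choose $\alpha(z),\beta(z)\in\{0,\ldots,2B^3-1\}^m$ subject to $\alpha(z)\equiv U_{R-2}(z)\bmod2B^2$. There are $\chi=(2B^4)^m$ choices for this pair, and $\chi^2\geq|\Gamma|$.
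\item For each $z\in F^K$, choose $f(z)\in\Gamma$ and a skew-symmetric $m\times m$ matrix $J(z)$ over $\FF_\ell$.
\item For each $z\in F^{A'}$, choose $g(z)\in\Gamma$.
\end{itemize}
Put $v=\alpha-\iota\beta$ and $w=\alpha+\iota\beta$, with values in $\Gamma$. For $z,z'\in F^A$ we have, modulo $\ell$,
\[
\langle v(z)-v(z'),w(z)-w(z')\rangle\equiv\|\alpha(z)-\alpha(z')\|^2+\|\beta(z)-\beta(z')\|^2.
\]
The right hand side is a non-negative integer less than $8B^7<\ell$. So
\begin{equation}
\label{eqn:anisotropic}
\langle v(z)-v(z'),w(z)-w(z')\rangle=0\ \Longrightarrow\ \alpha(z)=\alpha(z')\text{ and }\beta(z)=\beta(z').
\end{equation}
A word $\bx$ \emph{passes the check} for this split if
\begin{equation}
\label{eqn:check}
g(\bx_{A'})=f(\bx_K)+w(\bx_A)+J(\bx_K)v(\bx_A).
\end{equation}

Given $u$ distinct words, form a bipartite multigraph in which each word $\bx$ is an edge joining $\bx_K$ to $\bx_{A'}$. If this graph is a forest, the randomness of $f$ and $g$ shows that all $u$ words pass with probability exactly $|\Gamma|^{-u}$.

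We claim that a thin set of $u\leq6$ words, agreeing pairwise in at most $k-1$ positions, passes with probability at most $(\ell+1)|\Gamma|^{-u}$. The graph has maximum degree at most $2$ and no parallel edges. So if it is not a forest, it has exactly one cycle, of length $4$ or $6$. The edges of this cycle form two or three pairs $\{\bx^i,\by^i\}$ with $\bx^i_K=\by^i_K=z_i$, where the $z_i$ are distinct. Summing~\eqref{eqn:check} around the cycle with alternating signs, we see that the words can all pass only if
\begin{equation}
\label{eqn:cycle}
\sum_i\Big(w(\bx^i_A)-w(\by^i_A)+J(z_i)\big(v(\bx^i_A)-v(\by^i_A)\big)\Big)=0.
\end{equation}
Given $\alpha$, $\beta$ and $J$ satisfying~\eqref{eqn:cycle}, they all pass with probability $|\Gamma|^{1-u}$. So it suffices to show that~\eqref{eqn:cycle} has probability at most $(\ell+1)/|\Gamma|$.

Condition on $\alpha$ and $\beta$. If some $v(\bx^i_A)-v(\by^i_A)$ is non-zero, then its image under $J(z_i)$ is uniform on a hyperplane, and~\eqref{eqn:cycle} has probability at most $\ell/|\Gamma|$. Otherwise, by~\eqref{eqn:anisotropic}, the function $(\alpha,\beta)$ is constant on each set $\{\bx^i_A,\by^i_A\}$. These sets have size $2$, because $|K\cup A|\geq k$. They are not all equal: three equal sets would put an entry in three words, and two equal sets in a $4$-cycle would give four words with overlap $2n$. So this second case has probability at most $\chi^{-2}\leq1/|\Gamma|$. The claim follows.

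\medskip\noindent\emph{Random choice with expurgation.}
Make the choices above independently for all $h$ splits. Let $\eta=(\ell+1)^{-h}$ and $\tau=\eta q^{k-n+1}$. Form $\cC_0$ by taking the words of $Z$ that pass every check, and retaining each independently with probability $\tau|\Gamma|^h$. This probability is at most $1$ by~\eqref{eqn:Gamma}. Each word of $Z$ lies in $\cC_0$ with probability $\tau$, so the expected size of $\cC_0$ is $\eta q^k$. A given set of $u\leq6$ words of $Z$ lies in $\cC_0$ with probability
\begin{itemize}
\item at most $q^{1/2}\tau^u$ in all cases, by~\eqref{eqn:Gamma};
\item exactly $\tau^2$, if $u=2$ and the words agree in at most $k$ positions, since every graph is then a forest;
\item at most $\eta^{-1}\tau^u$, if the set satisfies the hypotheses of the claim.
\end{itemize}

Call a pair of distinct words $\ba,\bb\in Z$ \emph{bad} if $\ba_K=\bb_K$ and $U(\ba_A)=U(\bb_A)$ for some split. Taking $|A|=1$, we see that any pair agreeing in $k$ or more positions is bad. There are $O(q^{2(n-1)-k})$ bad pairs in $Z$, of which $O(q^{2(n-1)-k-1})$ agree in more than $k$ positions. So the expected number of bad pairs in $\cC_0$ is $O(\eta^2q^k+q^{k-1/2})$.

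Call a set $\cS\subseteq Z$ \emph{bad} if it arises as in Lemma~\ref{lem:patterns} and satisfies (a) or (b). There are $O(1)$ possibilities for the pattern of equal symbols among the words of $\cS$. Fix one, with $u$ words, overlap $D$ and a space of dependencies of dimension $\rho$. The words are specified by $un-D$ symbols. Membership of $Z$ imposes $u$ linear equations on these symbols, and the linear relations between the equations are precisely the dependencies. So $Z$ contains at most $q^{un-D-u+\rho}$ sets with this pattern. If $\sigma$ is the slack, then
\[
q^{un-D-u+\rho}\tau^u=\eta^uq^{k-\sigma}.
\]
The expected number of these sets in $\cC_0$ is therefore at most $q^{k-1/2}$ in case~(a). In case~(b) it is at most $\eta^{u-1}q^k\leq\eta^2q^k$.

Delete one word from each bad pair and each bad set. Since $\eta\to0$ and $1/\eta=(\log q)^{O(1)}$, for large $q$ some outcome leaves at least $\frac12\eta q^k$ words. Fix such an outcome.

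\medskip\noindent\emph{Choosing a colour class.}
Colour each remaining word $\bx$ by the list, over all splits, of the values
\[
\langle v(\bx_A),g(\bx_{A'})\rangle\in\FF_\ell
\quad\text{and}\quad
\langle U_i(\bx_A),U'(\bx_{A'})\rangle\in\FF_p\quad(0\leq i\leq R-3).
\]
There are at most $(\ell p^{R-2})^h=(\log q)^{O(1)}$ colours. So the largest colour class $\cC$ has at least $q^k/(\log q)^C$ words, for some $C$ depending only on $k$. It remains to show that $\cC$ is $\overline{3}$-separable.

Distinct words of $\cC$ agree in at most $k-1$ positions, so $\cC$ is $2$-frameproof. Suppose that it is not $\overline{3}$-separable. By~\eqref{eqn:full_size}, Lemma~\ref{lem:patterns} and the absence of bad sets, there are distinct codewords $\ba,\bb,\by,\by'$ such that $\{\ba,\by,\by'\}$ and $\{\bb,\by,\by'\}$ have the same union, and the set $K$ where $\ba$ and $\bb$ agree has size $k-1$.

For $j\notin K$ we have $\{y_j,y'_j\}=\{a_j,b_j\}$. Let $A$ and $A'$ be the sets of positions outside $K$ where $\by$ agrees with $\ba$ and with $\bb$ respectively. Neither set has size $k$, so both are non-empty. Exchanging $\by$ and $\by'$ if necessary, we may assume that $(K,A,A')$ is a split. Then
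\[
(\by_A,\by_{A'})=(\ba_A,\bb_{A'})\quad\text{and}\quad(\by'_A,\by'_{A'})=(\bb_A,\ba_{A'}).
\]
For a function of $\bx_A$ or of $\bx_{A'}$, let $\Delta$ denote its value at $\ba$ minus its value at $\bb$. The four words have the same colour. Adding the colours of $\ba$ and $\bb$, and subtracting those of $\by$ and $\by'$, we obtain
\begin{equation}
\label{eqn:rectangle}
\langle\Delta v,\Delta g\rangle=0\text{ in }\FF_\ell
\quad\text{and}\quad
\langle\Delta U_i,\Delta U'\rangle=0\text{ in }\FF_p\quad(0\leq i\leq R-3).
\end{equation}

Since $\ba_K=\bb_K$, the check~\eqref{eqn:check} gives $\Delta g=\Delta w+J(\ba_K)\Delta v$. The matrix $J(\ba_K)$ is skew-symmetric, so the first equation in~\eqref{eqn:rectangle} becomes $\langle\Delta v,\Delta w\rangle=0$. By~\eqref{eqn:anisotropic} we have $\Delta\alpha=0$, and hence $\Delta U_{R-2}=0$.

The pair $\ba,\bb$ is not bad, so $\Delta U_0=\Delta U\neq0$. Choose $i\leq R-3$ with $\Delta U_i\neq0$ and $\Delta U_{i+1}=0$. The coordinates of the integer vectors $\Delta U_i$ and $\Delta U$ are then less than $B$ and $B^{i+1}$ respectively in absolute value. Each non-zero coordinate of $\Delta U_i$ has the same sign as the corresponding coordinate of $\Delta U$. So, over the integers,
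\[
0<\langle\Delta U_i,\Delta U\rangle<mB^{i+2}\leq B^R<p.
\]
But $\ba,\bb\in Z$ and $\ba_K=\bb_K$, so $\Delta U'\equiv-\Delta U\bmod p$. This contradicts the second equation in~\eqref{eqn:rectangle}. Hence $\cC$ is $\overline{3}$-separable.
\end{proof}

\end{document}
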